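\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\mR{\mathbb{R}}
\def\mC{\mathbb{C}}
\def\T{\mathrm{T}}
\def\Ric{\mathrm{Ric}}
\def\Hess{\mathrm{Hess}}
\def\di{\mathrm{d}}
\def\vol{\mathrm{vol}}
\let\<\langle
\let\>\rangle

\begin{document}

\title{Conformal product structures on compact Einstein--Weyl manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the conformal product structures on compact Einstein--Weyl manifolds of dimension at least $3$. Unless the manifold is a Hopf manifold, the reducible Weyl connection is exact, and the Gauduchon metric lifts to a warped product with Einstein fibre. This extends a theorem of Moroianu and Pilca, which requires the Einstein--Weyl connection to be exact and one component of the Lee form of the conformal product structure to be closed. We need neither assumption, and the exception of Hopf manifolds is necessary.
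\end{abstract}
\maketitle

\section{Introduction}

A Weyl connection on a conformal manifold $(M,c)$ is a torsion-free connection preserving $c$. Once a metric $g\in c$ is chosen, it is encoded by a $1$-form, its Lee form, and it is called closed or exact when this form is. The exact Weyl connections are the Levi-Civita connections of the metrics in $c$.

We are concerned with the coexistence of two kinds of Weyl connections. A {\em conformal product structure} \cite{bm} is a Weyl connection $D$ with a non-trivial orthogonal $D$-parallel splitting $\T M=T_1\oplus T_2$. Its {\em rank} is the smaller of the ranks of $T_1$ and $T_2$. An {\em Einstein--Weyl connection} is a Weyl connection $D^0$ whose symmetrized Ricci tensor is pointwise proportional to the metrics in $c$. If $M$ is compact, $D^0$ singles out a metric in $c$ up to scale, the Gauduchon metric, for which its Lee form is co-closed. When $D^0$ is exact, this is an Einstein metric. When $D^0$ is flat and non-exact, we call $(M,c,D^0)$ a {\em Hopf manifold}. It is then a quotient of $\mR^n\setminus\{0\}$ by linear similarities.

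Moroianu and Pilca asked which compact manifolds with a conformal product structure have an Einstein metric $g$ in their conformal class. Extending \cite{mp1}, they proved in \cite[Thm. 1.1]{mp} that $D$ is exact and that its Lee form vanishes on $T_1$ or $T_2$, provided that $g$ is {\em special}. This means that one of the two components of the Lee form is closed. The assumption was later removed by Jiang \cite{j1} for metrics of constant curvature, and by Lee \cite{lee} when both distributions have rank $2$. Closed structures on compact Einstein manifolds had been treated in \cite{kr}, \cite{m} and \cite{bfm}. On the Einstein--Weyl side, Belgun and Moroianu \cite{bm} studied the case $D=D^0$.

Here we answer the conformally invariant form of the question, in which the Einstein metric is replaced by an arbitrary Einstein--Weyl connection, with no assumption on either Lee form. All manifolds are connected.

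\begin{thm}\label{main}
Let $(M,c,D^0)$ be a compact Einstein--Weyl manifold of dimension $n\ge3$ with Gauduchon metric $g$, and let $D$ be a conformal product structure on $(M,c)$. Denote by $\omega$ and $\theta$ the Lee forms of $D^0$ and $D$ with respect to $g$. Then one of the following holds:
\begin{enumerate}
\item[$(a)$] $D$ is exact and, up to exchanging $T_1$ and $T_2$, both $\theta$ and $\omega$ vanish on $T_2$. The universal cover of $(M,g)$ is then a warped product $(M_1\times M_2,g_1+w^2g_2)$ with $T_i=\T M_i$, where $g_2$ is Einstein and $w$, $\omega$ are pulled back from $M_1$.
\item[$(b)$] $(M,c,D^0)$ is a Hopf manifold, and $D$ is flat or has rank $1$.
\end{enumerate}
Moreover, if $D^0$ is not closed, then $D$ has rank at least $2$, and in particular $n\ge4$.
\end{thm}

For $\omega=0$ this says that specialness is automatic in \cite[Thm. 1.1]{mp}. The alternative $(b)$ cannot be omitted, since in every dimension there are Hopf manifolds with infinite-dimensional families of non-closed conformal product structures (Remark \ref{hopf}). The alternative $(a)$ occurs with $\di\omega\neq0$, for instance on the product of a squashed Berger sphere with a suitably scaled positive Einstein manifold. It also occurs with $\theta\ne0$, for B\"ohm's Einstein metrics on products of spheres \cite{bo}. We do not attempt to list all the warped products in $(a)$.

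Recall that a locally conformally product (LCP) structure on a compact manifold is a closed, non-exact and non-flat conformal product structure. The following consequence extends \cite[Thm. 4.5]{bfm}, which excludes Einstein metrics.

\begin{cor}\label{lcp}
The conformal class of a compact LCP manifold of dimension at least $3$ carries no Einstein--Weyl connection.
\end{cor}

The proof of Theorem \ref{main} is organized according to the rank. In rank $1$ we are dealing with a foliation by umbilical hypersurfaces. A splitting argument due to Jiang \cite{j2} excludes these when $n\ge4$ and $\pi_1(M)$ is finite. What remains is mainly the case of Ricci-flat cones and that of dimension $3$, both treated in Section \ref{s3}. In higher rank we evaluate the Einstein--Weyl equation on complex null vectors of $T_1$ and $T_2$. This removes all trace terms and leaves an overdetermined system whose integrability conditions can be computed by hand (Section \ref{s4}). The global conclusions are drawn in Section \ref{s5}.

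\section{Preliminaries}

\subsection{Conformal product structures}
Let $\nabla$ be the Levi-Civita connection of a metric $g=\<\cdot,\cdot\>$. We use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Delta=\mathrm{tr}\,\Hess$. The Weyl connection with Lee form $\theta$ is
\begin{equation}\label{ko}
D_XY=\nabla_XY+\theta(X)Y+\theta(Y)X-\<X,Y\>\theta^\sharp .
\end{equation}
It satisfies $Dg=-2\theta\otimes g$ and, modulo multiples of $g$,
\begin{equation}\label{ricD}
(\Ric^D)^{\rm sym}\equiv\Ric^g-(n-2)\big((\nabla\theta)^{\rm sym}-\theta\otimes\theta\big).
\end{equation}

Let $\T M=T_1\oplus T_2$ be an orthogonal splitting, with ranks $p,q$ and projections $\pi_1,\pi_2$. For a $1$-form $\alpha$ we put $\alpha_i:=\alpha\circ\pi_i$. By \eqref{ko}, the splitting is $D$-parallel if and only if
\begin{equation}\label{umb}
\pi_2\nabla_XX'=\<X,X'\>\theta_2^\sharp,\qquad \pi_1\nabla_YY'=\<Y,Y'\>\theta_1^\sharp
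\end{equation}
for all $X,X'\in\Gamma(T_1)$ and $Y,Y'\in\Gamma(T_2)$. Conformal product structures thus correspond to pairs of complementary orthogonal foliations with totally umbilical leaves. In local product charts (see \cite[Prop. 2.3]{mp2}), with $\di=\di_1+\di_2$, one has
\begin{equation}\label{loc}
g=e^{2f_1}g_1+e^{2f_2}g_2,\qquad \theta=-\di_1f_2-\di_2f_1,
\end{equation}
where $g_i$ is a metric on the $i$-th factor and $f_1,f_2$ are functions on the product. The structure is called {\em global} if $M=M_1\times M_2$ with $T_i=\T M_i$.

\subsection{Compact Einstein--Weyl manifolds}\label{ew}
The facts in this subsection are known, see \cite{g}, \cite{ps}, \cite{tod}. Let $(M,c,D^0)$ be compact Einstein--Weyl with $n\ge3$, Gauduchon metric $g$ and Lee form $\omega$. By a theorem of Tod and Gauduchon, $K:=\omega^\sharp$ is a Killing field, so \eqref{ricD} gives
\begin{equation}\label{EW}
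\Ric^g=\Lambda g-(n-2)\,\omega\otimes\omega
\end{equation}
for some function $\Lambda$. The contracted Bianchi identity yields $\Lambda=2|K|^2+c_0$ with $c_0$ constant. Therefore
\begin{equation}\label{mu}
\Ric^g(K)=\mu K,\qquad \mu:=c_0-(n-4)|K|^2,\qquad \tfrac12\Delta|K|^2=|\nabla K|^2-\mu|K|^2 .
\end{equation}
We distinguish three types.

{\em Type I: $\omega=0$.} The metric $g$ is Einstein. We set $\bar g:=g$ on the universal cover $\widetilde M$.

{\em Type II: $\omega\neq0$ and $\di\omega=0$.} Then $K$ is parallel, and we normalize $|K|=1$. The universal cover is a cylinder $\mR\times M_0$, where $(M_0,g_0)$ is compact, simply connected and satisfies $\Ric=(n-2)g_0$. Writing $\omega=\di\log\rho$ on $\widetilde M$, the lift of $D^0$ is the Levi-Civita connection $\bar\nabla$ of the Ricci-flat cone $\bar g:=\rho^2g=\di\rho^2+\rho^2g_0$. One has $K=\rho\,\partial_\rho$, $\bar\nabla K=\mathrm{Id}$ and $\bar R(\cdot,\cdot)K=0$. By Gallot's theorem \cite{ga}, the cone over a compact manifold is flat or has irreducible holonomy. The flat case is that of Hopf manifolds.

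{\em Type III: $\di\omega\ne0$.} Integrating \eqref{mu} shows that $\mu>0$ somewhere. If $n\ge4$, then $\mu$ is minimal at a maximum of $|K|$, where it is non-negative by \eqref{mu}. Thus $\Ric^g\ge\mu g\ge0$, with $\Ric^g$ positive definite somewhere, and $\pi_1(M)$ is finite by the Cheeger--Gromoll theorem.

\subsection{Analyticity and global splitting}
Smooth solutions of an analytic elliptic system are analytic \cite{mo}. The same holds for overdetermined systems with injective symbol, as one sees by applying the formal adjoint of the principal part. In harmonic coordinates, \eqref{EW} and $\nabla^*\nabla K=\mu K$ form an elliptic system with triangular symbol. Hence $g$ and $\omega$ are analytic.

\begin{lemma}\label{an}
Let $D$ be a conformal product structure on an analytic Riemannian manifold. Then the leaves of dimension at least $2$ are analytic submanifolds. If $p,q\ge2$, then $T_1$, $T_2$ and $\theta$ are analytic.
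\end{lemma}

\begin{proof}
For a submanifold written as a graph, umbilicity is a second order system. Its symbol at a covector $\zeta\ne0$ is the tensor product with the trace-free part of $\zeta\otimes\zeta$, which is injective in dimension at least $2$.

Likewise, the trace-free parts of \eqref{umb} form a first order system for the section $T_1$ of the Grassmann bundle. Its symbol sends $\tau\in T_1^*\otimes T_2^*$ to the trace-free parts of $\zeta_1\otimes\tau$ and $\zeta_2\otimes\tau$. A bilinear form of rank one on a space of dimension at least $2$ is never a multiple of the metric, so this symbol is injective. Finally, $\theta$ is determined by \eqref{umb}.
\end{proof}

The next result is due to Jiang \cite{j2} for analytic structures. As he points out, his argument only uses transverse analyticity. We recall it for completeness.

\begin{prop}\label{split}
Every conformal product structure on a compact simply connected analytic Riemannian manifold of dimension $n\ge4$ is global. In particular, its rank is at least $2$.
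\end{prop}

\begin{proof}
Assume $q\ge p$. If $q\ge3$, the holonomy maps of the foliation $T_1$ are conformal maps between open subsets of the analytic leaves of $T_2$, so they are analytic. By Tarquini's theorem \cite{tar}, a transversely analytic conformal foliation of codimension at least $3$ on a compact manifold is Riemannian or transversely M\"obius. In the second case it is defined by a developing submersion $M\to S^q$, so it is again Riemannian. The foliation $T_2$ is totally geodesic for a bundle-like metric making $T_1$ and $T_2$ orthogonal. By \cite{bh}, a totally geodesic foliation with integrable normal bundle on a complete simply connected manifold comes from a global product.

If $p=q=2$, the charts \eqref{loc} make $M$ a complex surface whose tangent bundle is a sum of two holomorphic line bundles. By \cite[Thm. C]{be}, such a splitting on a compact surface other than a Hopf surface is induced by a product decomposition of the universal cover.

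In both cases the factors are compact and simply connected, so neither is a curve.
\end{proof}

\section{Conformal product structures of rank $1$}\label{s3}

In this section $(M,c,D^0)$ is a compact oriented Einstein--Weyl manifold and $T_1$ is spanned by a unit vector field $\xi$. Put $H:=-\theta(\xi)$. The computations in \cite[Lemmas 3.1 and 3.2]{mp}, which are valid for any metric, give
\begin{equation}\label{xi}
\nabla_X\xi=HX+\<X,\xi\>\theta^\sharp,\qquad \Ric(Y,\xi)=-(n-2)Y(H)
\end{equation}
for $X\in\T M$ and $Y\in T_2$, as well as
\begin{equation}\label{int}
\int_M\Ric(\xi,\xi)\,\vol_g=(n-1)(n-2)\int_MH^2\,\vol_g .
\end{equation}

\begin{lemma}\label{cone}
If $(M,c,D^0)$ is of type II and is not a Hopf manifold, then $\xi=\pm K$ and $\theta=0$.
\end{lemma}

\begin{proof}
We work on the cone $(\widetilde M,\bar g)$. Let $\Sigma$ be a small piece of a leaf of $T_2$ on which $\omega(\xi)\ne0$, with induced metric $g_\Sigma$ and unit normal $\bar\xi$. By \eqref{xi} applied to $\bar g$, we have $\bar\nabla_Y\bar\xi=\bar HY$ on $\T\Sigma$ with $\bar H$ constant, whence $\bar R(Y,Y')\bar\xi=0$ for $Y,Y'\in\T\Sigma$. The tangential part of $K$ therefore does not contribute to the identity $\bar g(\bar R(Y,\bar\xi)K,Y')=0$, and we obtain $\bar R(Y,\bar\xi)\bar\xi=0$.

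The Gauss equation now gives $\Ric^{g_\Sigma}=(n-2)\bar H^2g_\Sigma$. Thus $\di\sigma^2+(1+\bar H\sigma)^2g_\Sigma$ is Ricci-flat, and has the same first and second fundamental forms along $\sigma=0$ as $\bar g$ along $\Sigma$. The two metrics coincide in normal coordinates (cf. \cite{ko}). Indeed, both are analytic in $\sigma$, and the equation $\Ric=0$ for $\di\sigma^2+g_\sigma$ expresses $\partial^2_\sigma g_\sigma$ in terms of $g_\sigma$, $\partial_\sigma g_\sigma$ and $\Ric^{g_\sigma}$, so it determines the Taylor series at $\sigma=0$.

It follows that $(1+\bar H\sigma)\partial_\sigma-\bar HK$ is a local parallel vector field. Since $\bar g$ is analytic with irreducible holonomy, this field vanishes, so $K$ is normal to $\Sigma$. Hence $\omega(\xi)$ only takes the values $0$ and $\pm1$, and is constant.

If $\<K,\xi\>=0$, differentiating in the direction of $K$ gives $H=0$. This contradicts \eqref{int}, because $\Ric(\xi,\xi)=n-2$. So $\xi=\pm K$ is parallel, and \eqref{xi} gives $\theta=0$.
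\end{proof}

\begin{lemma}\label{three}
If $n=3$, then $(M,c,D^0)$ is not of type III.
\end{lemma}

\begin{proof}
Assume the contrary, and write $\nabla_XK=J\times X$, where the vector field $J$ is not identically zero. By \eqref{EW}, $R(X,K)Y=\frac\mu2(K\times X)\times Y$, with $\mu=c_0+|K|^2$. The identity $\nabla^2_{X,Y}K=R(X,K)Y$ for Killing fields then gives
\begin{equation}\label{KJ}
\nabla_XK=J\times X,\qquad\nabla_XJ=\tfrac\mu2K\times X .
\end{equation}
So $J$ is a Killing field commuting with $K$, as observed by Tod \cite{tod}. Put $f:=|K|^2$. From \eqref{KJ} we get $\nabla f=2K\times J$ and $\di|J|^2=-\frac\mu2\di f$, and the functions
\begin{equation}\label{first}
\<K,J\>,\qquad 4|J|^2+\mu^2,\qquad 2|J|^2+\mu f-\tfrac12f^2
\end{equation}
are constant.

Write $K=K^\top+\alpha\xi$ and $J=J^\top+\beta\xi$, with $K^\top,J^\top\in T_2$. The gradients of $\alpha$ and $\beta$ along a leaf $\Sigma$ of $T_2$ are
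\[
\nabla^\Sigma\alpha=\xi\times J+HK^\top,\qquad\nabla^\Sigma\beta=\tfrac\mu2\,\xi\times K+HJ^\top .
\]
By \eqref{EW} and \eqref{xi} we have $\di H=\alpha\omega$ on $\Sigma$. Evaluating $\di\alpha\wedge\omega+\alpha\,\di\omega=0$ on an oriented orthonormal basis of $\T\Sigma$ yields $\<K^\top,J^\top\>=2\alpha\beta$, that is,
\begin{equation}\label{ab}
3\alpha\beta=\<K,J\> .
\end{equation}
Hence $\beta\nabla^\Sigma\alpha+\alpha\nabla^\Sigma\beta=0$. The scalar product of this relation with $\xi\times(\beta K+\alpha J)$ is
\[
\alpha\beta\Big(|J^\top|^2+2\beta^2+\tfrac\mu2\big(|K^\top|^2+2\alpha^2\big)\Big)=0 .
\]
At a point where $\mu>0$ this forces $\alpha\beta=0$. Consequently $\<K,J\>=0$ on $M$.

The critical points of $f$ are thus the zeros of $K$ and of $J$. A non-trivial Killing field cannot vanish together with its covariant derivative, so $J\ne0$ where $K=0$, and $\mu K\ne0$ where $J=0$. The critical set is therefore a disjoint union of circles, along which $\Hess f(X,X)$ equals $2|J\times X|^2$ or $-\mu|K\times X|^2$. Each circle is a transversally non-degenerate local extremum. The complement of these circles is connected, so the gradient flow shows that there are just two of them, a minimum $C_0$ and a maximum $C_1$, and that $M$ is the union of two solid tori around them. On $C_1$ we have $J=0$.

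Suppose that $J=0$ on $C_0$ too. The flow of $J$ rotates around each $C_i$ with angular speed $\frac12|\mu||K|$. The two speeds agree, since each determines the minimal period of the flow. By \eqref{first}, $|\mu|$ has the same value on both circles, so $\min f=\max f$, which is absurd.

Hence $K=0$ on $C_0$. On a regular level torus of $f$, the orbits of the independent commuting fields $K$ and $J$ are the meridians of the two solid tori, and have non-zero intersection number. So $\pi_1(M)$ is finite, and by Novikov's theorem \cite{no} some leaf $\Sigma$ of $T_2$ is a torus. By \eqref{ab} and Lemma \ref{an}, one of $K$, $J$ is everywhere tangent to $\Sigma$. It has no zero on $\Sigma$, being a non-trivial Killing field of a torus.

At a critical point of $f|_\Sigma$ outside $C_0\cup C_1$, the plane $\T\Sigma$ is spanned by $e_1:=K/|K|$ and $e_2:=J/|J|$. Since $\Sigma$ is umbilical, $\Hess^\Sigma f$ differs from the restriction of $\Hess f$ by a multiple of the metric. Thus \eqref{KJ} gives
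\begin{equation}\label{hess}
\Hess^\Sigma f(e_1,e_1)-\Hess^\Sigma f(e_2,e_2)=2|J|^2+\mu f>0,
\end{equation}
where the inequality follows by evaluating the last constant in \eqref{first} on $C_0$.

Now $K(f)=J(f)=0$. If $K$ is tangent to $\Sigma$, a minimum of $f|_\Sigma$ lies outside $C_0\cup C_1$, and there $\Hess^\Sigma f(e_1,e_1)=0\le \Hess^\Sigma f(e_2,e_2)$. If $J$ is tangent to $\Sigma$, a maximum of $f|_\Sigma$ lies outside $C_0\cup C_1$, and there $\Hess^\Sigma f(e_1,e_1)\le0=\Hess^\Sigma f(e_2,e_2)$. Both contradict \eqref{hess}.
\end{proof}

\begin{remark}\label{hopf}
Let $\phi$ be a diffeomorphism of $\mR$ with $\phi(\sigma+1)=\phi(\sigma)+1$. The spheres centred on a coordinate axis of $\mR^n$ and meeting it at $-e^\sigma$ and $e^{\phi(\sigma)}$ form a smooth umbilical foliation of $\mR^n\setminus\{0\}$, invariant under multiplication by $e$. It defines a conformal product structure of rank $1$ on the Hopf manifold $S^1\times S^{n-1}$. If this structure is closed, its normal line is locally spanned by a conformal vector field of $\mR^n$, so the foliation and $\phi$ are analytic. Every non-analytic $\phi$ thus gives a non-closed structure. The Euclidean connection provides flat non-exact structures of every rank on the same manifold.
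\end{remark}

\section{Conformal product structures of rank at least $2$}\label{s4}

Throughout this section $p,q\ge2$, and we set
\[
r:=p-1,\qquad s:=q-1,\qquad\psi:=-\theta,\qquad G:=\tfrac1{n-2}\,\di\theta ,
\]
so that $r+s=n-2$.

\subsection{Null directions}
In a chart \eqref{loc}, Latin indices refer to the first factor and Greek indices to the second. Put $\varphi:=f_2-f_1$. The form $F:=\di\theta$ has only mixed components $F_{i\alpha}=\partial_i\partial_\alpha\varphi$. We have $D_{\partial_i}\partial_\alpha=0$, and along the leaves $D$ is the Levi-Civita connection of $\gamma_1:=e^{-2\varphi}g_1$, respectively $\gamma_2:=e^{2\varphi}g_2$. Its Christoffel symbols therefore satisfy
\begin{equation}\label{chr}
\partial_\alpha\Gamma^k_{ij}=-F_{i\alpha}\delta^k_j-F_{j\alpha}\delta_i^k+g_{ij}F^k{}_\alpha,\qquad
\partial_i\Gamma^\gamma_{\alpha\beta}=F_{i\alpha}\delta^\gamma_\beta+F_{i\beta}\delta^\gamma_\alpha-g_{\alpha\beta}F_i{}^\gamma .
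\end{equation}

Let $z_1\in T_1\otimes\mC$ and $z_2\in T_2\otimes\mC$ be arbitrary null vectors. We evaluate tensors by filling each slot with $z_1$ or $z_2$. In scalar formulas, $G$ stands for $G(z_1,z_2)$. The symbols $D_1$ and $D_2$ mean that the tensor is first differentiated with $D$, and that the new slot is filled with $z_1$ or $z_2$. Identities valid for all $z_1,z_2$ can be differentiated in this way, because parallel transport preserves the null cones of $T_1$ and $T_2$. By \eqref{chr}, every covariant $k$-tensor $A$ so evaluated satisfies
\begin{equation}\label{comm}
(D_1D_2-D_2D_1)A=-2k(r+s)\,GA .
\end{equation}

The null cone spans $T_i\otimes\mC$. It is irreducible if $T_i$ has rank at least $3$, and consists of two conjugate lines if $T_i$ has rank $2$. In particular, a non-zero real linear form is non-zero on a dense subset of the cone, and can be cancelled from identities.

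\begin{lemma}\label{kill}
On a compact global conformal product $(M_1\times M_2,g)$ with $p,q\ge2$, every Killing field $K$ preserves $T_1$ and $T_2$.
\end{lemma}

\begin{proof}
The endomorphism $\mathcal L_K\pi_1$ is symmetric and exchanges $T_1$ and $T_2$. We must show that its block $\tau:T_1\to T_2$, with components $\tau^\beta_j=-\partial_jK^\beta$, vanishes. Put $\chi:=\mathcal L_K\theta$. By \eqref{ko}, the Lie derivative of the equation $D\pi_1=0$ reads
\begin{equation}\label{Dtau}
D_i\tau_j^\beta=g_{ij}g^{\beta\gamma}\chi_\gamma,\qquad D_\alpha\tau^\beta_j=-\chi_j\delta^\beta_\alpha .
\end{equation}
Contract $(D_iD_\alpha-D_\alpha D_i)\tau_j^\beta$ with $z_1^iz_1^jz_2^\alpha g_{\beta\gamma}z_2^\gamma$. The result is zero by \eqref{Dtau}, and equals $-2F(z_1,z_2)\<\tau z_1,z_2\>$ by \eqref{chr}. Hence
\begin{equation}\label{Ftau}
F(z_1,z_2)\,\<\tau z_1,z_2\>=0 .
\end{equation}

View $\tau$ as a mixed $2$-form. If $n\ge5$, \eqref{Ftau} shows that $F=0$ on the open set where $\tau\ne0$. If $n=4$, then for a local orientation the bivectors $z_1\wedge z_2$ and $z_1\wedge\bar z_2$, with their conjugates, span the mixed parts of the two eigenspaces of the Hodge operator. So \eqref{Ftau} shows that $F^\pm=0$ on the open set where $\tau^\pm\neq0$, and $\mathcal L_K$ commutes with the Hodge operator. In both cases, $\tau$ is everywhere orthogonal to $\mathcal L_KF=\di\chi$.

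Let $\square:=\mathrm{tr}_gD^2$. By \eqref{Dtau}, $\square\tau^\beta_j=g^{\beta\gamma}(\di\chi)_{j\gamma}$. The norm of endomorphisms is $D$-parallel, so $\frac12\square|\tau|^2=|D\tau|^2$, and the strong maximum principle gives $D\tau=0$. On each compact leaf of $T_1$, the exact forms $\di_1K^\beta$ are then parallel, and so they vanish.
\end{proof}

\subsection{The structure equations}\label{local}
The rest of this section is local. We assume that $g$ satisfies \eqref{EW}, where $K=\omega^\sharp$ is a Killing field, possibly zero, which preserves $T_1$ and $T_2$.

By \eqref{ko} and \eqref{ricD}, modulo multiples of $g$,
\[
(D\psi)^{\rm sym}\equiv\psi\otimes\psi+\omega\otimes\omega+\tfrac1{n-2}(\Ric^D)^{\rm sym}.
\]
The restriction of $\Ric^D$ to $T_i$ is $\Ric^{\gamma_i}$, while \eqref{chr} gives $\Ric^D_{\alpha i}=pF_{i\alpha}$ and $\Ric^D_{i\alpha}=-qF_{i\alpha}$. Moreover $\di\psi=-F$ and $\partial_\alpha K^i=\partial_iK^\alpha=0$. Hence
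\begin{equation}\label{mixed}
\begin{aligned}
\partial_\alpha\psi_i&=\psi_i\psi_\alpha+\omega_i\omega_\alpha+rG_{i\alpha},&\qquad\partial_\alpha\omega_i&=2\psi_\alpha\omega_i,\\
\partial_i\psi_\alpha&=\psi_i\psi_\alpha+\omega_i\omega_\alpha-sG_{i\alpha},&\partial_i\omega_\alpha&=2\psi_i\omega_\alpha .
\end{aligned}
\end{equation}
The equations for $\psi$ are a form of the mixed Ricci identity of \cite{mp1} and \cite{lee}. For fixed $\alpha$, the forms $\psi_1$ and $G_{\cdot\alpha}$ are $\di_1$-closed, and similarly on the second factor. So $\di_1\di_1\psi_\alpha=0$ and $\di_2\di_2\psi_i=0$ become
\begin{equation}\label{skew}
s\,\psi_1\wedge G_{\cdot\alpha}=-\omega_\alpha(\di_1\omega_1+\psi_1\wedge\omega_1),\qquad
r\,\psi_2\wedge G_{i\cdot}=\omega_i(\di_2\omega_2+\psi_2\wedge\omega_2).
\end{equation}

We now put
\[
x:=\psi(z_1),\quad y:=\psi(z_2),\quad a:=\omega(z_1),\quad b:=\omega(z_2),
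\]
\[
P:=\tfrac1{n-2}\Ric^{\gamma_1}(z_1,z_1),\qquad Q:=\tfrac1{n-2}\Ric^{\gamma_2}(z_2,z_2).
\]
The formulas above, the Killing equation, and the variation of the Ricci tensor under conformal changes give
\begin{equation}\label{sys}
\begin{aligned}
D_1x&=x^2+a^2+P,&\qquad D_2x&=xy+ab+rG,\\
D_2y&=y^2+b^2+Q,& D_1y&=xy+ab-sG,\\
D_1a&=2xa,\quad D_1b=2xb,& D_2a&=2ya,\quad D_2b=2yb,\\
D_2P&=(r-1)D_1G,& D_1Q&=-(s-1)D_2G .
\end{aligned}
\end{equation}
From \eqref{sys} we compute $(D_1D_2-D_2D_1)x=D_1G+Py+3a(xb-ya)-(2r+s)xG$. Comparing with \eqref{comm}, and doing the same for $y$, we obtain
\begin{equation}\label{DG}
D_1G=-Py-sxG-3a(xb-ya),\qquad D_2G=Qx-ryG-3b(xb-ya).
\end{equation}
Note that exchanging $T_1$ and $T_2$ exchanges $r$ and $s$ and changes the sign of $G(z_1,z_2)$.

\begin{lemma}\label{both}
At every point, $\psi_1\wedge\omega_1=0$ or $\psi_2\wedge\omega_2=0$.
\end{lemma}

\begin{proof}
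Suppose that both forms are non-zero on an open set. By \eqref{skew}, for $X\in T_1$ and $Y\in T_2$ we have $G(X,Y)=0$ whenever $\psi(X)=\omega(Y)=0$ or $\omega(X)=\psi(Y)=0$. Thus $G=txy+mab$ for some real functions $t,m$. Since $y$ and $b$ are independent linear forms, we may compare the coefficients of $b$ in the first equation of \eqref{DG}. This gives
\begin{equation}\label{dm}
\di_1m=-\big(t(1-sm)+(s+4)m+3\big)\psi_1 .
\end{equation}
On the other hand, \eqref{skew} gives $\di_2\omega_2=(rm-1)\psi_2\wedge\omega_2$. Applying $\partial_i$ and using \eqref{mixed}, we find
\[
r\,\di_1m=\big(2(1+rt)-(rm-1)(1-st)\big)\psi_1 .
\]
Comparing with \eqref{dm}, and then exchanging $T_1$ and $T_2$, we get
\begin{equation}\label{lin}
\begin{aligned}
3(r+1)+(3r-s)t+r(s+3)m&=0,\\
3(s+1)-(3s-r)t-s(r+3)m&=0 .
\end{aligned}
\end{equation}
These equations are incompatible if $r=s$. Otherwise their determinant $\pm(r-s)(4rs+3r+3s)$ is non-zero, so $t$ and $m$ are constant. Then \eqref{dm} and its symmetric counterpart read
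\[
t(1-sm)+(s+4)m+3=0,\qquad t(1+rm)+(r+4)m-3=0 .
\]
Eliminating $tm$ gives $(r+s)t+(2rs+4r+4s)m+3(r-s)=0$. The difference of the equations \eqref{lin} is $2(r+s)t+(2rs+3r+3s)m+3(r-s)=0$. So $t=m$. But then the first equation in \eqref{lin} forces $t<0$ and the second forces $t>0$.
\end{proof}

\begin{prop}\label{key}
Assume that $\omega_2=0$ and that $\psi_1$, $\psi_2$ are nowhere zero. Then $\omega=0$, $\di\theta=0$, and the trace-free Ricci tensors of $\gamma_1$ and $\gamma_2$ vanish.
\end{prop}

For $\omega=0$, the first step below is also in \cite{lee}, as is the closedness of $\theta$ when $n=4$.

\begin{proof}
By \eqref{skew}, $G=txy$ for a real function $t$. Put
\[
u:=1+rt,\quad v:=1-st,\quad U:=(1+t)u,\quad V:=(1-t)v,\quad N:=uv-2(r+s)t^2 .
\]
Primes will denote derivatives with respect to $t$. By \eqref{mixed}, $\di\psi_1=-u\,\psi_1\wedge\psi_2$ and $\di\psi_2=v\,\psi_1\wedge\psi_2$. Since the $2$-form $t\,\psi_1\wedge\psi_2$ is closed, we can write $\di t=t_1\psi_1+t_2\psi_2$. Equations \eqref{DG} become
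\begin{align}
(1+t)(P+x^2-a^2)&=(V-t_1)x^2+2(1-t)a^2,\label{E1}\\
(1-t)(Q+y^2)&=(U+t_2)y^2.\label{E2}
\end{align}
Differentiating \eqref{DG} once more, with $b=0$, gives
\begin{align*}
D_1D_2G&=-(s-1)xD_2G-ryD_1G+Q(x^2+a^2+P)-r(xy-sG)G,\\
D_2D_1G&=-(r-1)yD_1G-sxD_2G+(3a^2-P)(y^2+Q)+12a^2y^2-s(xy+rG)G.
\end{align*}
By \eqref{comm}, the difference is $-4(r+s)G^2$. After substituting \eqref{DG}, this identity reads
\begin{equation}\label{E3}
(P+x^2-a^2)(Q+y^2)=(Nx^2+8a^2)y^2 .
\end{equation}

By \eqref{E2}, $t$ cannot equal $1$ on an open set. Where $t\ne1$ we have $Q+y^2=By^2$ with $B:=(U+t_2)/(1-t)$, and the equation for $D_1Q$ in \eqref{sys} gives
\begin{equation}\label{dB}
\di_1B=(L+V'B)\psi_1,\qquad L:=(s-1)u+2v .
\end{equation}

{\bf Claim A.} The form $\omega$ vanishes.

{\it Proof of Claim A.} Otherwise we work on a connected open set where $\omega_1\ne0$ and $t\ne1$. The Killing equation on $T_2$ gives $K(f_2)=0$, so $\omega_1\perp\psi_1$.

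Suppose first that $p\ge3$. Then $x^2$ and $a^2$ are linearly independent on the null cone. By \eqref{E1} and \eqref{E3}, we have $B\ne0$, $(1-t)B=4(1+t)$ and $B(V-t_1)=(1+t)N$. Hence
\[
B=4\,\frac{1+t}{1-t},\qquad t_1=(1-t)\Big(v-\frac N4\Big),\qquad t_2=(1+t)(4-u).
\]
If $t$ is constant, then $u=4$ and $N=uv$. The latter means $t=0$, contradicting $u=4$. If $t$ is not constant, \eqref{dB} gives an identity $B't_1=L+V'B$ of rational functions of $t$. At $t=0$ it reads $6=-3(s+1)$, which is false.

Suppose now that $p=2$. Then $r=1$, $P=0$ and $a^2=\nu x^2$, where $\nu:=-|\omega_1|^2/|\psi_1|^2<0$. From \eqref{sys}, \eqref{E1} and \eqref{E3} we get
\[
\di_1\nu=2\nu(1-\nu)\psi_1,\qquad t_1=(3-t)\nu-t(s+2-st),\qquad(1-\nu)B=N+8\nu .
\]
Applying $\di_1$ to the last equation and using \eqref{dB} gives
\[
(1-\nu)L+(V'-2\nu)(N+8\nu)=N't_1+16\nu(1-\nu),
\]
which simplifies to
\[
3\nu\big(s+5-(6s+2)t\big)=-(s+1)(2s+3)t^2 .
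\]
So $\nu$ is a rational function of $t$ with a double zero at $t=0$. As $\di_1\nu\neq0$, the function $t$ is not constant, and $t_1\nu'/\nu=2(1-\nu)$ is an identity of rational functions. At $t=0$ it reads $-2(s+2)=2$, which is again false.\qed

{\bf Claim B.} The function $t$ is locally constant.

{\it Proof of Claim B.} Otherwise we work on an open set where $\di t\ne0$ and $t(1-t^2)N\ne0$. Since $\omega=0$, the roles of $T_1$ and $T_2$ are now symmetric. With $A:=(V-t_1)/(1+t)$, equation \eqref{E3} and the counterpart of \eqref{dB} give
\[
AB=N,\qquad\di_2A=\big((r-1)v+2u-U'A\big)\psi_2 .
\]
It follows that $Bt_1=VB-(1+t)N$, $t_2=(1-t)B-U$ and
\[
\di B=(L+V'B)\psi_1+(E_1B+E_2B^2)\psi_2,\qquad E_1:=U'-UN'/N,
\]
where $E_2$ is another rational function of $t$. The equation $\di\di B=0$ is therefore a polynomial equation for $B$ with coefficients rational in $t$. Its constant term is $E_1L-(1+t)NE_1'$ plus a polynomial in $t$.

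The quadratic polynomial $N$ has a root $t_0\in(-1/r,0)$, at which $N'$, $U$, $L$ and $1+t$ are all positive. The constant term has residue $-U\big(L+(1+t)N'\big)\ne0$ at $t_0$, so the equation is non-trivial. After shrinking the open set, $B$, $t_1$ and $t_2$ are thus algebraic functions of $t$.

The relation $AB=N$ is equivalent to
\begin{equation}\label{R1}
t_1t_2+Ut_1-Vt_2=S,\qquad S:=2(r+s)t^2(1-t^2).
\end{equation}
Next, $\di\di t=0$ shows that $Z:=t_2't_1+vt_2$ is equal to $t_1't_2+ut_1$. Applying $\di_1$ to $t_2=(1-t)B-U$ and using \eqref{dB}, we find
\begin{equation}\label{R2}
Z=\Pi-U't_1+V't_2,\qquad\Pi:=-2t\big(uv+(r+s)(1+t^2)\big).
\end{equation}
Differentiate \eqref{R1} with respect to $t$, multiply by $t_1t_2$, and eliminate $t_1'$, $t_2'$ by means of $Z$. Using \eqref{R1} and \eqref{R2}, the result is
\[
S(Z-ut_1-vt_2)+(\Pi+2tuv-S')t_1t_2=0 .
\]
Since $\Pi+2tuv-S'=-3S/t$, this means
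\begin{equation}\label{R3}
3t_1t_2=t\big(\Pi-(U'+u)t_1+(V'-v)t_2\big).
\end{equation}

These identities between algebraic functions persist under analytic continuation, so we may read them as identities of Puiseux series at $t=0$. Eliminating $t_1t_2$ from \eqref{R1} and \eqref{R3} gives
\[
\big(3+(2r+1)t\big)t_1-\big(3-(2s+1)t\big)t_2=3S-t\Pi=O(t^2).
\]
Substituting for $t_2$ in \eqref{R3}, we obtain
\[
(3+O(t))\,(t_1/t)^2+(n+2+O(t))\,(t_1/t)+2(n-1)+O(t)=0 .
\]
Hence $t_1=kt+o(t)$ and $t_2=kt+o(t)$, where $k\in\mC$ satisfies $3k^2+(n+2)k+2(n-1)=0$. On the other hand, the coefficient of $t$ in \eqref{R2} gives $k^2+(n+1)k+2(n-1)=0$, so $k\in\{-2,1-n\}$. The difference of the two equations is $2k^2+k=0$, a contradiction.\qed

By Claim B, $t_1=t_2=0$. Then \eqref{E1} and \eqref{E2} exclude $t=\pm1$, and their product, compared with \eqref{E3}, gives $N=uv$. So $t=0$, and \eqref{E1}, \eqref{E2} reduce to $P=Q=0$.
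\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We first note that the second sentence of $(a)$ follows from the first. If $\theta=-\di\log w$ vanishes on $T_2$, the de Rham theorem applied to $w^{-2}g$ gives the warped product. If moreover $\omega_2=0$, the mixed part of the Killing equation shows that $K$ is a vector field on $M_1$. Then $\Lambda$ is a function on $M_1$, and the restriction of \eqref{EW} to $T_2$ shows that $g_2$ is Einstein.

The statement is unaffected by passing to a finite cover, so we assume that $T_1$ and $T_2$ are oriented. We consider three cases.

{\bf Case 1: $D$ has rank $1$.} Type III is impossible, by Lemma \ref{three} if $n=3$, and by Proposition \ref{split} applied to the compact manifold $\widetilde M$ if $n\ge4$. This proves the last assertion of the theorem. In type II, Lemma \ref{cone} gives $(a)$ or $(b)$.

In type I, the Einstein constant is non-negative by \eqref{int}. If it were positive, $\widetilde M$ would be compact. For $n\ge4$ this contradicts Proposition \ref{split}. For $n=3$, Novikov's theorem would produce an umbilical torus in the round sphere, which does not exist. So $g$ is Ricci-flat, and \eqref{int} gives $\theta(\xi)=0$. Thus $g$ is special, and $(a)$ holds by \cite[Thm. 1.1]{mp}.

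{\bf Case 2: $p,q\ge2$ and $D^0$ is not closed.} Since $\pi_1(M)$ is finite, we may assume that $M$ is simply connected. By Proposition \ref{split} and Lemma \ref{kill}, $M=M_1\times M_2$ and $K=K_1+K_2$, where $K_i$ is a vector field on $M_i$. So \S\ref{local} applies, and all tensors involved are analytic by Lemma \ref{an}.

Suppose that neither $\omega_1$ nor $\omega_2$ vanishes identically. By Lemma \ref{both} and analyticity, we may assume that $\psi_1\wedge\omega_1=0$ on $M$. On the dense set where $\omega_1\ne0$, the form $\psi_1$ is a multiple of $\omega_1$, and by the first line of \eqref{mixed} so is $G_{\cdot\alpha}$. Then \eqref{skew} gives $\di_1\omega_1=0$. The restriction of $\omega_1$ to a fixed leaf of $T_1$ is thus the differential of a function $\phi$ on $M_1$. We have $K_1(\phi)\ge0$, with equality only where $K_1=0$. But the flow of $K_1$ preserves the push-forward of $\vol_g$ to $M_1$, so $K_1(\phi)$ has integral zero for this measure. Hence $K_1=0$, a contradiction.

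We may therefore assume that $\omega_2=0$, while $\omega_1\neq0$ on a dense set. By Proposition \ref{key} and analyticity, $\psi_1$ or $\psi_2$ vanishes identically. If $\psi_1=0$, then \eqref{sys} gives $G=0$ and $P=-a^2$, and the first equation of \eqref{DG} becomes $4a^2y=0$. So $\psi_2=0$ in any case. Now \eqref{mixed} gives $\di\theta=0$, and $(a)$ holds.

{\bf Case 3: $p,q\ge2$ and $D^0$ is closed.} We apply \S\ref{local} to the Einstein metric $\bar g$ on $\widetilde M$ defined in \S\ref{ew}, with the zero Killing field. Let $\lambda$ be its Einstein constant. The opposite of the Lee form of $D$ with respect to $\bar g$ is $\psi=\omega-\theta$, which is an analytic form on $M$.

This form is closed, by \eqref{mixed} if $\psi_1$ or $\psi_2$ vanishes identically, and by Proposition \ref{key} otherwise. Write $\psi=\di\log w$ on $\widetilde M$. The metric $h:=w^{-2}\bar g$ is $D$-parallel, and is locally a product $h_1+h_2$. The group $\pi_1(M)$ preserves $T_1$ and $T_2$, and multiplies $h$ and $w$ by constants. It preserves $h$ exactly when $D$ is exact. In particular, $D$ is exact as soon as $h_1$ or $h_2$ is Einstein with non-zero constant.

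{\bf Case 3.1: one of $\psi_1$, $\psi_2$ vanishes identically.} Say $\psi_2=0$. Locally $\bar g=\bar g_1+w^2h_2$ is a warped product. The warped product formulas \cite[Ch. 9.J]{bes} give $\Ric^{h_2}=\lambda_2h_2$, with $\lambda_2$ constant and
\begin{equation}\label{fib}
\Delta^{\bar g}\log w=\lambda_2w^{-2}-\lambda .
\end{equation}

Suppose that $\lambda_2=0$. In type I, integrating \eqref{fib} over $M$ gives $\lambda=0$. So $\psi$ is harmonic, and hence parallel by the Bochner formula. Since $\nabla_Y\psi^\sharp=|\psi|^2Y$ for $Y\in T_2$, we get $\psi=0$, and $(a)$ holds. In type II, the Bochner formula shows that $\omega$ spans the harmonic $1$-forms, so $\psi=k\omega+\di\phi$ with $k\in\mR$ and $\phi\in C^\infty(M)$. Then \eqref{fib} reads $\Delta^{\bar g}\phi=-k(n-2)\rho^{-2}$, and the maximum principle shows that $k=0$ and $\phi$ is constant. Thus $D=D^0$. The cone is reducible, hence flat, and $(b)$ holds.

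Suppose that $\lambda_2\ne0$. Then $D$ is exact, and $(a)$ follows once we know that $\omega_2=0$. Assume the contrary, so that we are in type II. For $X\in T_1$ and $Y\in T_2$, the $T_1$-component of $\bar R(X,Y)K=0$ gives $\bar g(K,Y)\,\Hess^{\bar g_1}w\,(X,\cdot)=0$. By analyticity, $\Hess^{\bar g_1}w=0$ everywhere. The non-zero distribution $T_1\cap\ker\di w$ is then $\bar\nabla$-parallel, so the cone is flat and $\widetilde M\cong\mR\times S^{n-1}$. On the other hand, the de Rham theorem for the complete metric $h$ writes $\widetilde M$ as a product of two manifolds of dimension at most $n-2$. This contradicts the K\"unneth formula.

{\bf Case 3.2: neither $\psi_1$ nor $\psi_2$ vanishes identically.} By Proposition \ref{key}, $\Ric^{h_i}=\lambda_ih_i$, where $\lambda_i$ is locally a function on the $i$-th factor. The local analysis which follows is that of conformally Einstein products, cf. \cite{kr}. Put $f:=1/w$. Since $f^{-2}h$ is Einstein, $f\,\Ric^h+(n-2)\Hess^hf$ is a multiple of $h$. Thus
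\begin{equation}\label{sig}
\Hess^hf=\sigma_1h_1+\sigma_2h_2,\qquad(n-2)(\sigma_1-\sigma_2)=(\lambda_2-\lambda_1)f .
\end{equation}
Locally, $f$ is a sum of non-constant functions on the two factors, and $\sigma_i$ is a function on the $i$-th factor. The Ricci identity gives
\begin{equation}\label{dsig}
r\,\di\sigma_1=-\lambda_1\di_1f,\qquad s\,\di\sigma_2=-\lambda_2\di_2f .
\end{equation}
The mixed second derivatives of the last equation in \eqref{sig} give $\di\lambda_1\otimes\di_2f=\di_1f\otimes\di\lambda_2$. Separating variables and using analyticity, we obtain $\di\lambda_i=\kappa\,\di_if$ on $\widetilde M$ for $i=1,2$, with the same constant $\kappa$.

Suppose that $\kappa\ne0$. Then $p=q=2$ by Schur's lemma, and $h$ is not conformally flat because $\lambda_1+\lambda_2$ is not identically zero. Ricci-flat cones of dimension $4$ are flat, so we are in type I. A deck transformation multiplying $h$ by $\ell^2$ multiplies $f$ by $\ell$ and $\lambda_1$ by $\ell^{-2}$, whence $\ell=1$. So $h$ and $f$ descend to $M$, and $(\widetilde M,h)$ is a product $M_1\times M_2$ of complete surfaces. The restriction of $f$ to $M_1$ is non-constant, has pure trace Hessian, and attains its maximum and minimum. By Tashiro's theorem \cite{tas}, $M_1$ is then a sphere. On a compact surface, the derivative of the Gaussian curvature along any conformal vector field has integral zero \cite{bez}. Applied to the gradient of $f|_{M_1}$, this gives $\kappa\int_{M_1}|\di_1f|^2=0$, a contradiction.

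Hence $\lambda_1$ and $\lambda_2$ are constant. By \eqref{sig} and \eqref{dsig}, there is a constant $k$ such that
\[
\lambda_1=rk,\qquad\lambda_2=-sk,\qquad\di\sigma_1=-k\,\di_1f,\qquad\di\sigma_2=k\,\di_2f .
\]
Up to exchanging the factors, $k\ge0$.

If $k>0$, then $D$ is exact and $(\widetilde M,h)=M_1\times M_2$, with $M_1$ compact by Myers' theorem. A deck transformation multiplies $f$, $\sigma_1$ and $\sigma_2$ by the same positive constant. This constant is $1$, since $\sigma_1$ is bounded and not identically zero. So $\sigma_2$ is a function on $M$ with $\Delta^h\sigma_2=qk\sigma_2$. It must vanish, contradicting $\di_2f\not\equiv0$.

Therefore $k=0$ and $h$ is Ricci-flat. If $D$ were exact, the constant scalar curvature metric $g$ would be conformal to the scalar-flat metric $h$ on the compact manifold $M$, and hence homothetic to it. This would give $\theta=\omega=0$, contrary to $\psi\not\equiv0$. So $D$ is itself an Einstein--Weyl connection of type II. Its cone $(\widetilde M,h)$ is reducible, hence flat. Consequently $\widetilde M\cong\mR\times S^{n-1}$, and the conformally flat Einstein metric $\bar g$ has constant curvature. No complete simply connected space form has this topology, so $D^0$ is of type II and $\bar g$ is flat. Thus $(b)$ holds, and the theorem is proved.\qed

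\begin{proof}[Proof of Corollary \ref{lcp}]
Let $D$ be an LCP structure on a compact Einstein--Weyl manifold. By Theorem \ref{main}, $D$ has rank $1$ and $c$ is conformally flat. A $D$-parallel metric on $\widetilde M$ is then locally the product of a line and a space of constant curvature, and this curvature is non-zero because $D$ is not flat. Every homothety of this metric is therefore an isometry, so $D$ is exact, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} A. Beauville, {\em Complex manifolds with split tangent bundle}, in: Complex Analysis and Algebraic Geometry, de Gruyter, 2000, 61--70.

\bibitem{bfm} F. Belgun, B. Flamencourt, A. Moroianu, {\em Weyl structures with special holonomy on compact conformal manifolds}, arXiv:2305.06637.

\bibitem{bm} F. Belgun, A. Moroianu, {\em Weyl-parallel forms, conformal products and Einstein--Weyl manifolds}, Asian J. Math. {\bf 15} (2011), 499--520.

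\bibitem{bes} A. L. Besse, {\em Einstein Manifolds}, Springer, 1987.

\bibitem{bh} R. A. Blumenthal, J. J. Hebda, {\em De Rham decomposition theorems for foliated manifolds}, Ann. Inst. Fourier {\bf 33} (1983), no. 2, 183--198.

\bibitem{bo} C. B\"ohm, {\em Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. {\bf 134} (1998), 145--176.

\bibitem{bez} J.-P. Bourguignon, J.-P. Ezin, {\em Scalar curvature functions in a conformal class of metrics and conformal transformations}, Trans. Amer. Math. Soc. {\bf 301} (1987), 723--736.

\bibitem{ga} S. Gallot, {\em \'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979), 235--267.

\bibitem{g} P. Gauduchon, {\em Structures de Weyl--Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. Reine Angew. Math. {\bf 469} (1995), 1--50.

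\bibitem{j1} X. Jiang, {\em Conformal product structures on compact manifolds with constant sectional curvature}, arXiv:2605.19818.

\bibitem{j2} X. Jiang, {\em Classification of analytic conformal product structures}, arXiv:2610.29444.

\bibitem{ko} N. Koiso, {\em Hypersurfaces of Einstein manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981), 433--443.

\bibitem{kr} W. K\"uhnel, H.-B. Rademacher, {\em Conformally Einstein product spaces}, Differential Geom. Appl. {\bf 49} (2016), 65--96.

\bibitem{lee} J. W. Lee, {\em The Faraday form of conformal products: Weyl curvature and four-dimensional Einstein rigidity}, arXiv:2608.29318.

\bibitem{m} A. Moroianu, {\em Conformally related Riemannian metrics with non-generic holonomy}, J. Reine Angew. Math. {\bf 755} (2019), 279--292.

\bibitem{mp1} A. Moroianu, M. Pilca, {\em Einstein metrics on conformal products}, arXiv:2311.03744.

\bibitem{mp2} A. Moroianu, M. Pilca, {\em Conformal product structures on compact K\"ahler manifolds}, arXiv:2405.08430.

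\bibitem{mp} A. Moroianu, M. Pilca, {\em Conformal product structures on compact Einstein manifolds}, arXiv:2504.07886.

\bibitem{mo} C. B. Morrey, {\em On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{no} S. P. Novikov, {\em The topology of foliations}, Trudy Moskov. Mat. Obshch. {\bf 14} (1965), 248--278.

\bibitem{ps} H. Pedersen, A. Swann, {\em Einstein--Weyl geometry, the Bach tensor and conformal scalar curvature}, J. Reine Angew. Math. {\bf 441} (1993), 99--113.

\bibitem{tar} C. Tarquini, {\em Feuilletages conformes}, Ann. Inst. Fourier {\bf 54} (2004), 453--480.

\bibitem{tas} Y. Tashiro, {\em Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. {\bf 117} (1965), 251--275.

\bibitem{tod} K. P. Tod, {\em Compact $3$-dimensional Einstein--Weyl structures}, J. London Math. Soc. {\bf 45} (1992), 341--351.

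\end{thebibliography}

\end{document}
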